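\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{A constant approximation for weighted Nash social welfare \\ with subadditive valuations, using polynomial communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of maximizing the weighted Nash social welfare of $n$ agents who have monotone subadditive valuations over indivisible items. We give a deterministic protocol that exchanges polynomially many bits and approximates the optimum within a factor of $400$, whatever the weights are. Constant factors were previously known for equal weights, and for submodular valuations. In contrast, polynomially many demand queries cannot give a factor much below $\sqrt{n}$, even for XOS valuations. The protocol builds a multi-allocation that interferes only mildly with a maximum weight matching. It then resolves the conflicts by Feige's picking game, with the token moving along alternating paths.
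\end{abstract}

\section{Introduction}

An instance of our problem has $n$ agents and a set $\items$ of $m$ indivisible items. Agent $i$ has a weight $w_i > 0$, where $\sum_i w_i = 1$, and a valuation $v_i : 2^{\items} \to \{0, 1, \ldots, 2^B\}$. Valuations are monotone, vanish on the empty set, and are {\em subadditive}, meaning that $v_i(S \cup S') \le v_i(S) + v_i(S')$. The {\em weighted Nash social welfare} of an allocation $A$, that is, of disjoint bundles $A_1, \ldots, A_n$, is
$$NSW(A) = \prod_i v_i(A_i)^{w_i}.$$
We write $OPT$ for its maximum.

A subadditive valuation may take exponentially many bits to describe, so one needs to specify how it is accessed. We use the standard communication model. The weights are public, $v_i$ is known only to agent $i$, and the agents write messages on a shared blackboard. Only the number of bits written is counted.

Li and Vondr\'ak~\cite{LV21} asked whether weighted Nash social welfare can be approximated within a constant factor that does not depend on the weights. The answer is now known to be positive for additive valuations~\cite{FL24} and for submodular valuations~\cite{FHLZ25}. For subadditive valuations it is positive if the weights are equal~\cite{DLRV24}. For arbitrary weights, as far as we know, no constant factor was known with polynomially many queries of any kind, not even for XOS valuations (maxima of additive valuations). We settle this question in the communication model.

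\begin{theorem}
\label{thm:main}
There is a deterministic protocol that communicates $\mathrm{poly}(n,m,B)$ bits and, for all weights and all subadditive valuations, outputs an allocation $A$ with
$$NSW(A) \ge \frac{OPT}{400}.$$
\end{theorem}

The theorem bounds communication and not running time. The agents solve exponential size problems in order to choose their messages.

\subsection{Communication versus demand queries}

Algorithms for subadditive valuations usually ask three types of queries. A {\em value query} asks for $v(S)$. A {\em demand query} presents nonnegative item prices $q$ and asks for a set maximizing $v(S) - q(S)$. If $v$ is XOS, an {\em XOS query} asks for an additive function in its representation that attains $v(S)$. These queries do not suffice for Theorem~\ref{thm:main}.

\begin{proposition}
\label{pro:demand}
Let $6 \le s \le k$ be integers. There is a distribution over instances with $k^2$ items, $n = k^2 - k + 1$ agents and XOS valuations with values at most $6k$, on which every algorithm that makes at most $2^{s-3}$ value, demand and XOS queries outputs, with probability at least $\frac12$, an allocation $A$ with $NSW(A) \le \frac{2s}{\sqrt{n}} \cdot OPT$.
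\end{proposition}

We claim no novelty for this proposition (see Section~\ref{sec:related}). We include its short proof because it shows that Theorem~\ref{thm:main} improves by a polynomial factor over every algorithm that makes polynomially many such queries. Together, the two statements separate the models.

\begin{corollary}
Fix $0 < \epsilon < \frac12$. For weighted Nash social welfare with XOS valuations, polynomial communication gives a constant approximation, whereas obtaining an $n^{1/2 - \epsilon}$ approximation with probability above $\frac12$ requires $2^{\Omega(n^{\epsilon})}$ value, demand and XOS queries.
\end{corollary}

No such gap occurs for the sum of the values~\cite{Feige09}, or for Nash social welfare with equal weights~\cite{DLRV24}. In both cases demand queries already give a constant factor.

\subsection{Related work}
\label{sec:related}

Our starting point is a theorem of Feige~\cite{Feige25}, proved for the purpose of approximating the maximin share. If every item is held by at most two subadditive agents, then the bundles can be made disjoint so that each agent keeps half of her value, up to one item. In his proof, a token moves among the agents in such a way that each of them faces a two player picking game, and this game is analyzed by strategy stealing. We use two further properties of the game. It is a protocol with a short transcript, because each strategy depends on only one valuation. Also, the conflicts that it resolves need not be between two copies of the same item. For us, two different items are also in conflict if they are the ends of an alternating path.

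For weighted Nash social welfare, Feng and Li~\cite{FL24} obtain the ratio $e^{1/e} + \epsilon$ for additive valuations. For submodular valuations, the ratio $233 + \epsilon$ of~\cite{FHLZ25} was reduced to $3.56 + \epsilon$ in~\cite{BFHLZ25}. For subadditive valuations, value queries give a ratio of $O(n)$~\cite{BBKS20}. The work closest to ours in subject is the recent paper of Chen, Feng, Hu, Li and Zhang~\cite{CFHLZ26} on weighted Nash social welfare and the Santa Claus problem with subadditive valuations. We have seen only part of that paper, so we do not quote its bounds, and we expect that it contains a statement like Proposition~\ref{pro:demand}. Our proof of the proposition plants a random additive function, as is done in~\cite{BDO12}. A separation between demand queries and communication, for a different objective and a special class of valuations, appears in~\cite{NS05}.

We borrow several other ideas. Treating large items by a matching that is recomputed at the end follows~\cite{GHV21, LV21}. Cutting sets into pieces of similar value, and rounding repeatedly while giving geometrically smaller shares to later rounds, follows~\cite{DLRV24}. Choosing the threshold for large items by their expected number is similar to~\cite{BFHLZ25}. Rounding with a randomly labeled graph of high girth is due to~\cite{Feige09}. Encoding matching weights by valuations of determinants is standard for valuated matroids~\cite{Murota00}.

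The main new ingredient is a relaxation whose constraints are indexed by the subgroups of a finite abelian group. (They resemble the subspace conditions for Brascamp--Lieb inequalities~\cite{BCCT08}.) There are few enough of them for the relaxation to be solved with polynomial communication. We show that they are strong enough to extend the rounding of~\cite{Feige09} to conflicts that arise through a matching.

\section{Proofs}

In the allocation that we construct, some agents rely on a bundle of small items, and the others are matched to single items. Items that go into bundles are unavailable to the matching, and we refer to the resulting loss as their {\em cost}. Section~\ref{sec:picking} recalls the picking game, and Section~\ref{sec:merge} uses it to merge two allocations so that their costs at most add up. Section~\ref{sec:kernel} gives an algebraic description of costs, which Section~\ref{sec:tests} uses to set up and solve the relaxation. Sections~\ref{sec:targets} and~\ref{sec:layers} derive from the solution a sequence of allocations of small total cost. These are merged in Section~\ref{sec:final}. Proposition~\ref{pro:demand} is proved in Section~\ref{sec:demand}.

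Logarithms are in base~2 unless a base is shown. Arbitrary choices are made by a fixed public rule. We set
$$K = 200n, \qquad L = K(B+5), \qquad \opt = K \log OPT.$$
The protocol starts with all agents announcing their values for single items. By subadditivity, a set of positive value contains an item of positive value. So if the agents cannot all be matched to distinct items of positive value, then $OPT = 0$ and we are done. From now on we assume that they can, and hence $\opt \ge 0$.

\subsection{The picking game}
\label{sec:picking}

The following lemma restates the two-copy case of the main theorem of~\cite{Feige25}. We give a compact version of the proof, in order to exhibit the protocol.

\begin{lemma}[\cite{Feige25}]
\label{lem:game}
Suppose that players hold disjoint finite sets $A_j$, and that player $j$ has a subadditive valuation $u_j$ under which no element of $A_j$ is worth more than $\delta_j \ge 0$. Some of the elements are arranged in disjoint pairs, where the two elements of a pair have different owners. Then there are sets $A'_j \subseteq A_j$ whose union contains no pair, with
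$$u_j(A'_j) \ge \frac{u_j(A_j) - \delta_j}{2}$$
for every $j$. They can be found by a protocol in which each element is named at most once.
\end{lemma}

\begin{proof}
Consider one player, and drop the index $j$. Suppose that she already has $U$, and that she alternates with an adversary in picking elements of a set $Y$ disjoint from $U$. Let $\omega_1(U,Y)$ and $\omega_2(U,Y)$ be the values that she can ensure when picking first and second, respectively. Both equal $u(U)$ if $Y = \emptyset$, and otherwise
$$\omega_1(U,Y) = \max_{e \in Y} \omega_2(U+e, Y-e), \qquad \omega_2(U,Y) = \min_{e \in Y} \omega_1(U, Y-e).$$

We claim that $\omega_a(U+e,Y-e) \ge \omega_a(U,Y)$ for $a \in \{1,2\}$ and $e \in Y$. Note that the case $a=2$ implies $\omega_1(U,Y) \ge \omega_2(U,Y)$. We use induction on $|Y|$, where $|Y| = 1$ follows from monotonicity. Let $|Y| \ge 2$. For a suitable $e' \ne e$,
$$\omega_2(U+e,Y-e) = \omega_1(U+e,Y-e-e') \ge \omega_1(U,Y-e') \ge \omega_2(U,Y).$$
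For $a = 1$, write $\omega_1(U,Y) = \omega_2(U+e',Y-e')$. If $e' = e$, this is at most $\omega_1(U+e,Y-e)$ by induction. If $e' \neq e$, it is at most $\omega_2(U+e'+e,Y-e'-e) \le \omega_1(U+e,Y-e)$. This proves the claim.

Next, $\omega_1(U,Y) + \omega_2(U',Y) \ge u(U \cup U' \cup Y)$ for disjoint $U,U',Y$. For $Y = \emptyset$ this is subadditivity. Otherwise, take $e$ with $\omega_2(U',Y) = \omega_1(U',Y-e)$, use $\omega_1(U,Y) \ge \omega_2(U+e,Y-e)$, and apply induction. As $\omega_1 \ge \omega_2$, we get $\omega_1(\emptyset,Y) \ge \frac12 u(Y)$ for every $Y$. Consequently, $\omega_2(\emptyset,A) \ge \frac12(u(A) - \delta)$.

Now consider all players. We may assume that every element is paired, by adding a fictitious player with the zero valuation who owns the missing partners. One player holds a token. She keeps an undecided element of hers, chosen optimally for her two player game. The partner of this element is discarded, and its owner receives the token. If the holder has no undecided element, the token jumps to a player who has one.

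For each player, let $U$ be her kept elements and $Y$ her undecided elements. Define her prospect as $\omega_1(U,Y)$ if she holds the token and as $\omega_2(U,Y)$ otherwise. By the recurrences, a pick lowers no prospect. Neither does a jump, because the old holder has $Y = \emptyset$ and the new holder has $\omega_1 \ge \omega_2$. The prospect of player $j$ starts at no less than $\frac12(u_j(A_j) - \delta_j)$ and ends at $u_j(A'_j)$.
\end{proof}

\subsection{Merging allocations in the presence of a matching}
\label{sec:merge}

A {\em target vector} is a vector $T \in \{0, \ldots, 2^B\}^n$. It defines a bipartite graph with the agents on the left. On the right are the items, and a {\em dummy} for every agent with $T_i \ge 1$. Agent $i$ is joined to each item $e$ with $v_i(e) \ge 1$ by an edge of weight $\lfloor K w_i \log v_i(e) \rfloor$, and to her own dummy by an edge of weight $\lfloor K w_i \log T_i \rfloor$. The dummy stands for a bundle of value $T_i$ that is yet to be found. A matching is {\em full} if it covers all agents.

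\begin{definition}
For $X \subseteq \items$, let $F_T(X)$ be the maximum weight of a full matching that uses no item of $X$, or $-\infty$ if there is none. The {\em cost} of $X$ is $c_T(X) = F_T(\emptyset) - F_T(X)$. The cost of an allocation is the cost of the union of its bundles.
\end{definition}

These functions are public, and $0 \le F_T(\emptyset) \le KB$. We omit $T$ when it is fixed.

\begin{lemma}[Merging lemma]
\label{lem:merge}
Suppose that two disjoint groups of subadditive players each have an allocation, and that the unions $X$ and $Y$ of these two allocations have finite cost. Let $A_j$, $u_j$ and $\delta_j$ be the bundle of player $j$, her valuation, and an upper bound on her value for an item of $A_j$. With polynomial communication, the players can find pairwise disjoint sets $A'_j \subseteq A_j$ with $u_j(A'_j) \ge \frac12(u_j(A_j) - \delta_j)$, whose union $Z$ satisfies
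$$c(Z) \le c(X) + c(Y).$$
\end{lemma}

\begin{proof}
Let $\mu_X$ and $\mu_Y$ be full matchings that attain $F(X)$ and $F(Y)$. Their symmetric difference consists of alternating cycles and paths. Both matchings cover all agents, so each path has both ends on the right. One end is covered only by $\mu_X$, and the other only by $\mu_Y$.

Regard each item of $X \cap Y$ as two elements, one for each owner, and pair them. In addition, pair an item of $X \setminus Y$ with an item of $Y \setminus X$ whenever they are the two ends of a path. Lemma~\ref{lem:game} gives disjoint sets $A'_j$ of the required values.

Exchange the edges of $\mu_X$ and $\mu_Y$ on every path whose $\mu_X$-covered end lies in $Z$. This turns $\mu_X$ and $\mu_Y$ into full matchings $\mu$ and $\mu'$. We check that $\mu$ avoids $Z$. If $z \in Z$ is covered by $\mu_X$, then $z \in Y \setminus X$. Hence $z$ is not covered by $\mu_Y$, so it is the end of a path, and the exchange frees it. The exchange newly covers only the other end $z'$, which is not in $Y$. If $z'$ were in $Z$, it would be in $X \setminus Y$, and $Z$ would contain the pair $z,z'$.

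The weights of $\mu$ and $\mu'$ sum to $F(X) + F(Y)$, and that of $\mu'$ is at most $F(\emptyset)$. Thus $F(Z) \ge F(X) + F(Y) - F(\emptyset)$.
\end{proof}

\subsection{Costs as sizes of kernels}
\label{sec:kernel}

Fix a prime $p$ with $n2^{m+n} < p \le n2^{m+n+1}$. For a finite $p$-group $W$, let $\ell(W) = \log_p |W|$. Suppose that each item $e$ is assigned an element $a_e$ of the group $G = (\Z_{p^L})^d$. For a subgroup $W$ of $G$ and a multiset $X$ of items, define
$$\kappa_W(X) = \ell\Big(\Big\{ z \in (\Z_{p^L})^X \; : \; \sum_{e \in X} z_e a_e \in W \Big\}\Big).$$
We write $\kappa(X)$ if $W$ is trivial. The quantity $\kappa_W(X)$ is monotone in $W$ and in $X$, and lies between $0$ and $L|X|$. For disjoint $X_1, \ldots, X_k \subseteq X$,
\begin{equation}
\label{eq:super}
\sum_j \kappa_W(X_j) \le \kappa_W(X) \le \kappa(X) + \ell(W).
\end{equation}
Indeed, the product of the groups defining the $\kappa_W(X_j)$ embeds in the group defining $\kappa_W(X)$. The latter group maps into $W$ with a kernel of size $p^{\kappa(X)}$.

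\begin{lemma}
\label{lem:kernel}
For every target vector $T$ there are $d \le m$ and elements $a_e \in (\Z_{p^L})^d$ such that:
\begin{enumerate}
\item $\kappa(X) \le c_T(X)$ for every set $X \subseteq \items$.
\item If a multiset $X$ has $\kappa(X) < L$, then it has no repeated item, and $c_T(X) = \kappa(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the right side of the bipartite graph, let $d = |\mathcal{R}| - n \le m$, and let $\beta_{iu}$ denote the edge weights. For $J \subseteq \mathcal{R}$ of size $n$, let $\beta(J)$ be the maximum weight of a full matching onto $J$, or $-\infty$ if there is none. Let $\nu$ be the $p$-adic valuation on the rationals, with $\nu(0) = \infty$, and let $\Z_{(p)}$ be the ring of rationals with $\nu \ge 0$.

Let $\Xi$ be the $n \times |\mathcal{R}|$ matrix with entry $\xi_{iu} p^{-\beta_{iu}}$ for every edge $iu$ and $0$ elsewhere, where the $\xi_{iu}$ are integers. Subscripts of matrices will denote sets of columns. If $\beta(J)$ is finite, then $p^{\beta(J)} \det \Xi_J$ is an integer polynomial of degree $n$ in $\xi$. It is nonzero modulo $p$, because different matchings give different monomials. The product of all these polynomials has degree below $p$, so we can choose $\xi$ for which none of them vanishes modulo $p$. Then $\nu(\det \Xi_J) = -\beta(J)$ for all $J$.

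Take $J_0$ with $\beta(J_0) = F(\emptyset)$, place its columns first, and write $\Xi_{J_0}^{-1}\Xi = [I \mid C]$. The minor of this matrix on columns $J$ has valuation $F(\emptyset) - \beta(J) \ge 0$. Up to sign, every entry of $C$ is such a minor, and so lies in $\Z_{(p)}$. Let $D$ be the $d \times |\mathcal{R}|$ matrix $[-C^{\top} \mid I]$. Up to sign, $\det D_{\mathcal{R} \setminus J}$ and $\det [I \mid C]_J$ are the same minor of $C$. Therefore
$$c(X) = \min \{ \nu(\det D_Y) : X \subseteq Y \subseteq \mathcal{R}, \; |Y| = d \}.$$

This equals the least valuation of an $|X| \times |X|$ minor of $D_X$ (a minimum over the empty set is $\infty$). In one direction, expand $\det D_Y$ along the columns of $X$. In the other direction, given a nonzero minor of $D_X$, add to $X$ the columns of the identity block that correspond to the rows not used by the minor. None of them is already in $X$, as otherwise the minor would have a zero column.

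Let $a_e$ be column $e$ of $D$, reduced modulo $p^L$. Let $p^{s_1}, \ldots, p^{s_{|X|}}$ be the invariant factors in the Smith normal form of $D_X$ over $\Z_{(p)}$, where $s_j = \infty$ if $j$ exceeds the rank. Then $c(X) = \sum_j s_j$ and $\kappa(X) = \sum_j \min[s_j, L]$. This proves both assertions for sets. If a multiset contains an item twice, then giving the two copies opposite coefficients shows that $\kappa(X) \ge L$.
\end{proof}

For each $T$ we fix one such representation. It depends only on public information.

\subsection{Tests and proposals}
\label{sec:tests}

\begin{definition}
A {\em test} is a triple $(T, \phi, \Lambda)$, consisting of a target vector, a function on sets of items, and a number, of one of two kinds.
\begin{itemize}
\item A {\em subgroup test} has $\phi = \kappa_W$ and $\Lambda = F_T(\emptyset) + \ell(W)$, where $W$ is a subgroup of the group associated with $T$.
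\item A {\em price test} has $\phi(S) = q(S) = \sum_{e \in S} q_e$ and $\Lambda = \max_X [F_T(X) + q(X)]$, where $q \in \{0, \ldots, L\}^{\items}$.
\end{itemize}
\end{definition}

For every test and all disjoint sets $S_1, \ldots, S_n$,
\begin{equation}
\label{eq:valid}
F_T\Big(\bigcup_i S_i\Big) + \sum_i \phi(S_i) \le \Lambda.
\end{equation}
For price tests this holds by definition, and for subgroup tests it follows from~(\ref{eq:super}) and Lemma~\ref{lem:kernel}. Every subgroup of $(\Z_{p^L})^d$ is generated by $d$ elements. Hence the number of tests is at most $(2^B+1)^n (p^{Lm^2} + (L+1)^m)$, and its logarithm is polynomial in $n,m,B$.

A {\em proposal} of agent $i$ is a set $O$ with $v_i(O) \ge 1$. Let $\delta_i(O) \ge 1$ be her value for the best item in $O$, and let $O^-$ be $O$ without this item. The {\em score} of proposals $O_1, \ldots, O_n$, which need not be disjoint, in a test $(T,\phi,\Lambda)$ is
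$$\Lambda + \sum_i \left( K w_i \log \frac{v_i(O_i)}{\max[T_i, \delta_i(O_i)]} - \phi(O_i^-) \right).$$

\begin{lemma}
\label{lem:proposals}
For some $r = \mathrm{poly}(n,m,B)$, the agents can each announce $r$ proposals, using polynomial communication, so that the following holds. If $O_i$ is drawn uniformly from the proposals of agent $i$, then the expected score in every test is at least $\opt - n - 1$.
\end{lemma}

\begin{proof}
First let $O_1, \ldots, O_n$ be an optimal allocation, and consider any test. Match agent $i$ to her dummy if $T_i > \delta_i(O_i)$, and otherwise to the best item of $O_i$. This shows that
$$F_T\Big(\bigcup_i O_i^-\Big) \ge \sum_i K w_i \log \max[T_i,\delta_i(O_i)] - n.$$
By~(\ref{eq:valid}), the score is at least $\opt - n$.

We use the multiplicative weights algorithm~\cite{FS97}. Given $N$ experts whose losses lie in an interval of length $\rho$, it deterministically chooses in each round a distribution over the experts, based on the past losses. After $r$ rounds, its average expected loss exceeds the average loss of any expert by at most $O(\rho\sqrt{\log N / r})$. Our experts are the tests and their losses are the scores, so both $\rho$ and $\log N$ are polynomial. Choose a polynomial $r$ for which the error is at most~1.

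In each round, every agent announces a proposal that maximizes the expectation of her own term in the score under the current distribution. She also announces its value, so that everyone can compute all scores and the next distribution. The announced proposals jointly maximize the expected score, which is therefore at least $\opt - n$. Hence every test has average score at least $\opt - n - 1$ over the rounds. As the score is a sum of separate terms for the agents, this average is the expectation in the lemma.
\end{proof}

\subsection{Targets and reserve items}
\label{sec:targets}

Let $O_i$ be the random proposal of Lemma~\ref{lem:proposals}, and let $S_i = O_i^-$. Each agent $i$ announces two numbers.

\begin{itemize}
\item $\theta_i$ is the largest integer $\theta \ge 1$ for which $S_i$ has in expectation at least four items of value at least $\theta$. If there is none, $\theta_i = 0$. An item $e$ is {\em small} for $i$ if $v_i(e) \le \theta_i$, and {\em large} otherwise.
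\item $T_i$ is the largest integer $\tau \ge 1$ for which $\E[N_\tau(S_i)] \ge 3$, where $N_\tau(S)$ is the maximum number of disjoint sets of small items in $S$ that each have value at least $\tau$. If there is none, $T_i = 0$.
\end{itemize}

This target vector $T$ is fixed for the rest of the proof. Agent $i$ is {\em active} if $T_i \ge 1$. In that case also $\theta_i \ge 1$. For the analysis only, define
$$\Delta = F(\emptyset) + K \log 12 + n + 1 - \opt.$$
This is the total cost that we can afford.

\begin{lemma}
\label{lem:budget}
Every test with target vector $T$ satisfies $\sum_i \E[\phi(S_i)] \le \Delta + \Lambda - F(\emptyset)$. Moreover, $0 \le \Delta \le K(B+4)$.
\end{lemma}

\begin{proof}
Fix a proposal $O_i$, write $\delta = \delta_i(O_i)$, and let $b$ be the number of large items in $S_i$. Scan the small items of $S_i$, closing a set whenever its value exceeds $T_i$. At most $N = N_{T_i+1}(S_i)$ sets are closed. Each is worth at most $T_i + \delta$, and the remainder is worth at most $T_i$. By subadditivity,
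$$v_i(O_i) \le (1+b)\delta + N(T_i + \delta) + T_i \le (2 + b + 2N)\max[T_i,\delta].$$
The maximality of $\theta_i$ and $T_i$ gives $\E[b] < 4$ and $\E[N] < 3$. By Jensen's inequality, the logarithmic terms contribute at most $K \log 12$ to the expected score. The first assertion now follows from Lemma~\ref{lem:proposals}. Applying it to the trivial subgroup gives $\Delta \ge 0$. The upper bound follows from $F(\emptyset) \le KB$ and $\opt \ge 0$.
\end{proof}

Lemma~\ref{lem:merge} has an additive loss, and one agent with value~0 makes the whole product~0. We therefore spend half of the budget on protecting the active agents.

\begin{lemma}
\label{lem:reserve}
Without further communication, one can find an allocation of cost at most $\Delta/2$ in which every active agent $i$ has two items, each of value at least $\theta_i$.
\end{lemma}

\begin{proof}
For every active $i$, add two {\em clones} to the left side of the bipartite graph. Join them by edges of weight $L$ to all items of $E_i = \{e : v_i(e) \ge \theta_i\}$. Let $k$ be the number of clones. Take a matching of maximum weight among those that cover all original agents, and let $M$ be its weight.

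By linear programming duality and total unimodularity, there are integers $y_i$ for the agents, $y_j \ge 0$ for the clones and $q'_u \ge 0$ for the right vertices, with total $M$, such that the weight of every edge is at most the sum of the numbers at its ends. Consider the price test with $q_e = \min[q'_e, L]$.

A full matching of the original graph that avoids $X$ weighs at most $\sum_i y_i + \sum_{u \notin X} q'_u$. Hence $\Lambda \le \sum_i y_i + \sum_u q'_u$. A clone $j$ of agent $i$ has
$$y_j \ge L - \min_{e \in E_i} q_e \ge L - \tfrac14 \E[q(S_i)],$$
because $\E[|S_i \cap E_i|] \ge 4$. Using Lemma~\ref{lem:budget} and then $\Lambda \ge F(\emptyset)$,
$$M \ge \Lambda + kL - \tfrac12(\Delta + \Lambda - F(\emptyset)) \ge F(\emptyset) + kL - \tfrac12\Delta.$$
If a clone were unmatched we would have $M \le F(\emptyset) + (k-1)L$, contradicting $\Delta < L$. So all clones are matched, and the original agents are matched to other vertices with weight at least $F(\emptyset) - \Delta/2$. Give each active agent the items of her clones.
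\end{proof}

We call these items the {\em reserve items}.

\subsection{From proposals to a multi-allocation}
\label{sec:layers}

For each of her $r$ proposals $O$, every active agent $i$ announces $N_{T_i}(O^-)$ disjoint sets of small items in $O^-$, each of value at least $T_i$. We call them {\em pieces}. Counted with multiplicity, she has at least $3r$ pieces. Let $P_i$ be a uniformly random one. By~(\ref{eq:super}), $\E[\kappa_W(P_i)] \le \frac13 \E[\kappa_W(S_i)]$. Hence by Lemma~\ref{lem:budget}, for every subgroup $W$ of $G$,
\begin{equation}
\label{eq:pieces}
\sum_{i \text{ active}} \E[\kappa_W(P_i)] \le \frac{\Delta + \ell(W)}{3}.
\end{equation}

\begin{lemma}
\label{lem:rounding}
There are numbers $\gamma_i \ge 0$ for the active agents, with $\sum_i \gamma_i \le \frac{\Delta}{2} + 1$, such that for every set $Q$ of active agents there is a distribution over tuples $(R_i)_{i \in Q}$ with the following properties.
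\begin{enumerate}
\item $R_i$ is a subset of a piece of agent $i$, and $\Pr[v_i(R_i) \ge T_i/2] \ge \frac12$.
\item The multiset union $R$ of the sets $R_i$ has $\E[\kappa(R)] \le \frac12 \sum_{i \in Q} \gamma_i$.
\end{enumerate}
The numbers and the distributions depend only on public information.
\end{lemma}

\begin{proof}
Choose an integer $h$ with $3^h \ge nmL$. Let $\Gamma$ be a finite graph of girth above $2h+2$, with vertex set $V$, whose edges are colored by the active agents so that each color class is a perfect matching. (The free product of copies of $\Z_2$ is residually finite, so one can take the Cayley graph of a suitable finite quotient.) Label each edge $f$ independently with a piece $P_f$, distributed as $P_i$ if $f$ has color $i$. Let $\langle P_f \rangle$ be the subgroup of $G$ generated by $\{a_e : e \in P_f\}$.

\medskip
{\em The numbers $\gamma_i$.} For an edge $f$ and an endpoint $x$ of $f$, define subgroups
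$$W_0(f,x) = G, \qquad W_{k+1}(f,x) = \sum_{f' = xx', \; f' \ne f} \big( \langle P_{f'} \rangle \cap W_k(f',x') \big).$$
For $k \le h$, the group $W_k(f,x)$ is determined by the labels on the tree of depth $k$ that grows from $x$ away from $f$. Thus it is independent of $P_f$, its distribution depends only on the color of $f$, and its summands are independent. For $f$ of color $i$, let $\gamma_i^k = \E[\kappa_{W_k(f,x)}(P_f)]$, and let $\sigma_k = \sum_i \gamma_i^k$.

Fix $k < h$. For each color $j$ let $U_j$ be distributed as $\langle P_f \rangle \cap W_k(f,x)$ for an edge $f$ of color $j$, with all the $U_j$ and $P_i$ independent. The group $\langle P \rangle \cap W$ is a homomorphic image of the group defining $\kappa_W(P)$, so $\E[\ell(U_j)] \le \gamma_j^k$. Hence $U = \sum_j U_j$ has $\E[\ell(U)] \le \sigma_k$. If $f$ has color $i$, then $W_{k+1}(f,x)$ is distributed as the subgroup $\sum_{j \ne i} U_j$ of $U$. Applying~(\ref{eq:pieces}) to every outcome of $U$ gives
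$$\sigma_{k+1} \le \sum_i \E[\kappa_U(P_i)] \le \frac{\Delta + \sigma_k}{3}.$$
Since $\sigma_0 \le nmL$, we get $\sigma_h \le \frac{\Delta}{2} + 1$. Set $\gamma_i = \gamma_i^h$.

\medskip
{\em One homomorphism for the whole graph.} Fix $Q$. Let $\Omega$ be the set of pairs $(f,e)$ in which the color of $f$ is in $Q$ and $e \in P_f$. Let $b_{f,e} \in G^V$ equal $a_e$ at both endpoints of $f$, and $0$ elsewhere. Consider the homomorphism
$$\Phi : (\Z_{p^L})^{\Omega} \to G^V, \qquad \Phi(z) = \sum_{(f,e) \in \Omega} z_{f,e} b_{f,e}.$$
Let $z \in \ker \Phi$. Put $g_f = \sum_e z_{f,e} a_e \in \langle P_f \rangle$, with $g_f = 0$ for colors outside $Q$. At every vertex, the elements $g_f$ of the incident edges sum to zero. By induction on $k$, it follows that $g_f \in W_k(f,x)$ for every $f$ and both of its endpoints $x$. Fixing one endpoint $x_f$ of each edge, we conclude that $\ell(\ker \Phi) \le \sum_f \kappa_{W_h(f,x_f)}(P_f)$, where the sum is over edges with color in $Q$. Each color has $|V|/2$ edges, so
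$$\E[\ell(\ker \Phi)] \le \frac{|V|}{2} \sum_{i \in Q} \gamma_i.$$

{\em Splitting the pieces.} Take a pair $(f,e)$, and write $b_{f,e} = b' + b''$, where each summand is supported on one endpoint of $f$. Let $H$ be the subgroup generated by the vectors of all other pairs. The size of the image of $\Phi$ is $|H|$ times the order of $b_{f,e}$ in $G^V/H$. In an abelian $p$-group, the order of a sum is at most the larger of the orders of the summands. So we can replace $b_{f,e}$ by one of $b'$ and $b''$ without shrinking the image, and hence without enlarging the kernel. We say that $f$ {\em sends} $e$ to the corresponding endpoint.

Do this for all pairs, one after the other, and let $R_x$ be the multiset of items sent to $x$. The resulting homomorphism is a direct product over the vertices. Therefore $\sum_x \kappa(R_x)$ is at most the original value of $\ell(\ker \Phi)$.

Choose $x \in V$ uniformly, and let $R_i$ be the set sent to $x$ by its edge of color $i$. Property~2 follows. By subadditivity, every edge of color $i$ sends value at least $T_i/2$ to at least one of its endpoints. These edges form a perfect matching, which gives property~1.
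\end{proof}

We apply this lemma repeatedly, each time to the agents that were not yet served.

\begin{lemma}
\label{lem:layers}
With polynomial communication, one can assign to every active agent $i$ a {\em layer} $t_i \in \{1, \ldots, n\}$ and a set of small items of value at least $T_i/2$, so that the sets within each layer are disjoint. If $X_t$ is the union of the sets in layer $t$, then
$$\sum_t c(X_t) + K \sum_{i \text{ active}} w_i t_i \le \frac{\Delta}{2} + 2K + 4n + 1.$$
\end{lemma}

\begin{proof}
Let $\lambda_i = \gamma_i + 2Kw_i + 4$, and write $\lambda(Q)$ and $w(Q)$ for sums over $Q$. Let $Q_1$ be the set of active agents. While $Q_t$ is nonempty, apply Lemma~\ref{lem:rounding} to it. Say that agent $i$ {\em fails} if $v_i(R_i) < T_i/2$. The {\em penalty} of an outcome is $\kappa(R)$ plus the sum of $\lambda_i$ over the agents that fail. Its expectation is at most
$$\sum_{i \in Q_t} \frac{\gamma_i + \lambda_i}{2} = \lambda(Q_t) - K w(Q_t) - 2|Q_t|.$$

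The agents find an outcome whose penalty exceeds the expectation by at most~1, using conditional expectations. An outcome is described by at most $nm$ bits, which are fixed one at a time. For each value of the next bit that has positive conditional probability, agent $i$ announces $\lambda_i$ times her conditional probability of failing, up to an error of $\frac{1}{2n^2m}$. The conditional expectation of $\kappa(R)$ is public. Choosing the value with the smaller estimate raises the conditional expected penalty by at most $\frac{1}{nm}$.

The agents that do not fail form layer $t$, with their sets $R_i$. The others form $Q_{t+1}$. Regarding $X_t$ for now as a multiset, we have
$$\kappa(X_t) + K w(Q_t) + \lambda(Q_{t+1}) < \lambda(Q_t).$$
In particular $Q_{t+1} \ne Q_t$, so there are at most $n$ layers. Summing over $t$,
$$\sum_t \kappa(X_t) + K \sum_{i \text{ active}} w_i t_i \le \lambda(Q_1) \le \frac{\Delta}{2} + 1 + 2K + 4n.$$
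As $\Delta \le K(B+4)$, the right hand side is smaller than $L$. By Lemma~\ref{lem:kernel}, no $X_t$ has a repeated item, and $c(X_t) = \kappa(X_t)$.
\end{proof}

\subsection{From the multi-allocation to an allocation}
\label{sec:final}

We can now complete the proof of Theorem~\ref{thm:main}.

\medskip
\begin{proof}
Treat the reserve items as layer~0. The two reserve items of agent $i$ are held by a separate player, whose value for a set is its cardinality. Starting from the last layer, use Lemma~\ref{lem:merge} to merge in the earlier layers one by one, ending with layer~0. We obtain disjoint sets whose union $Z$ has
$$c(Z) \le \frac{\Delta}{2} + \sum_{t \ge 1} c(X_t).$$

A player of layer~0 takes part in one merge. She ends with value at least $\frac{2-1}{2} > 0$, and so keeps an item. An active agent $i$ takes part in at most $t_i + 1$ merges, with $\theta_i$ bounding the value of each of her items. In each merge, the sum of her value and $\theta_i$ drops by a factor of at most~2. So her remaining set is worth at least $T_i/2^{t_i+2} - \theta_i$. Give her this set together with her remaining reserve items. By monotonicity, this bundle is worth at least
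$$\max\left[\theta_i, \; \frac{T_i}{2^{t_i+2}} - \theta_i\right] \ge \frac{T_i}{2^{t_i+3}}.$$

Finally, take a full matching of weight $F(Z)$ that avoids $Z$. Every agent who is matched to an item receives it, in addition to any bundle that she has. Call the resulting allocation $A$. If agent $i$ is matched to an item, then $Kw_i \log v_i(A_i)$ is at least the weight of her edge. If she is matched to her dummy, then she is active, and it is at least the weight of her edge minus $Kw_i(t_i+3)$. By Lemma~\ref{lem:layers} and the definition of $\Delta$,
\begin{align*}
K \log NSW(A) &\ge F(\emptyset) - c(Z) - K\sum_{i \text{ active}} w_i (t_i + 3) \\
&\ge F(\emptyset) - \Delta - 5K - 4n - 1 \\
&= \opt - K \log 384 - 5n - 2.
\end{align*}
Since $5n + 2 \le \frac{7}{200}K$, the approximation ratio is at most $384 \cdot 2^{7/200} < 394$.

The blackboard contains the values of single items, the proposals and their values, the numbers $\theta_i$ and $T_i$, the pieces, the estimates of Lemma~\ref{lem:layers}, and the moves of at most $n$ picking games. All of these have length polynomial in $n$, $m$ and $B$.
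\end{proof}

\subsection{Demand queries}
\label{sec:demand}

Here we prove Proposition~\ref{pro:demand}. We use the following form of the Chernoff bound. If $Y$ is a sum of independent random variables with values in $[0,1]$ and $y \ge 6\E[Y]$, then $\Pr[Y \ge y] \le 2^{-y}$.

\medskip
\begin{proof}
Partition the items into blocks $C_1, \ldots, C_k$ of size $k$. For each block there are $k-1$ agents, who have value~1 for sets that intersect it and~0 for other sets. Their total weight is $\frac1k$. Let $H$ contain one uniformly random item of each block, chosen independently. The remaining agent has weight $1 - \frac1k$ and the XOS valuation $v_H(S) = \max[v_0(S), |S \cap H|]$, where for nonempty $S$,
$$v_0(S) = \max\big[s, \; 6\max_j |S \cap C_j|\big].$$
Giving her $H$ shows that $OPT \ge k^{1-1/k}$. Her oracle answers as the oracle for $v_0$ would, whenever that answer is correct. We show that for any fixed query this happens with probability at least $1 - 2^{1-s}$.

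For a value or XOS query on a nonempty set $S$, we have $\E[|S \cap H|] \le \max_j |S \cap C_j|$. Hence $|S \cap H| < v_0(S)$ with probability at least $1 - 2^{-s}$.

For a demand query $q$, the best profit under $|S \cap H|$ is $Y = \sum_{e \in H} \max[0, 1-q_e]$. Its expectation is at most $\eta = \max_j \sum_{e \in C_j} \max[0,1-q_e]$. If no price is below~1, then $Y = 0$. Otherwise, $v_0$ offers a profit of at least $\max[s-1, 6\eta]$, which exceeds $Y$ with probability at least $1 - 2^{1-s}$.

Fix the random bits of the algorithm, and treat the bundle that it gives this agent as one more value query. Take a union bound over the queries that it makes when run on $v_0$. With probability at least $\frac12$, it behaves in the same way on $v_H$, and her bundle $S$ has $v_H(S) = v_0(S)$. If $S$ has two items from one block, then some agent gets value~0. If not, then $v_0(S) \le s$. In both cases,
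$$NSW(A) \le \left(\frac{s}{k}\right)^{1-1/k} OPT \le \frac{2s}{k} \cdot OPT \le \frac{2s}{\sqrt n} \cdot OPT.$$
\end{proof}

\section{Extensions}

Because the weights are unrestricted, our protocol can also enforce certain joint constraints on the allocated items. Suppose that there are $k$ {\em claimants}, each with a public set of acceptable items. Call an allocation {\em feasible} if the claimants can be matched to distinct acceptable items that are left unallocated. This captures, for example, a partition of the items into categories, with a quota on the total number of items allocated from each category.

\begin{theorem}
If a feasible allocation exists, then for all weights and all subadditive valuations, a deterministic protocol that communicates $\mathrm{poly}(n,m,k,B)$ bits finds a feasible allocation whose weighted Nash social welfare is within a factor of $400$ of the best feasible one.
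\end{theorem}

\begin{proof}
We may assume that $k \ge 1$. Turn each claimant into an agent who has value~1 for sets that contain an acceptable item, and~0 for other sets. Give these agents a total weight of $0.001$, and multiply the other weights by $0.999$. If the new instance has optimum~0, output the empty allocation. Otherwise, the allocation of Section~\ref{sec:final} serves every claimant, and its ratio for the original objective is at most $394^{1/0.999} < 400$.
\end{proof}

With quotas, the construction of Section~\ref{sec:demand} shows that polynomially many demand queries do not give a constant factor even for a single agent.

\section{Discussion}

We did not try to optimize the constant $400$, and we do not know the best ratio that polynomial communication can achieve. In particular, we do not know whether it is larger for arbitrary weights than for equal weights.

It is natural to ask whether a similar theorem holds for the Santa Claus objective $\min_i v_i(A_i)$. Our proof does not give this. An agent in layer $t$ loses a factor of $2^{t+3}$, which is acceptable only because the late layers have small total weight. Likewise, the cost of a set bounds only the weighted total of the logarithmic losses of the matched agents, and not the loss of each of them.

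\begin{thebibliography}{CFHLZ26}

\bibitem[BBKS20]{BBKS20}
S. Barman, U. Bhaskar, A. Krishna and R. G. Sundaram. Tight approximation algorithms for $p$-mean welfare under subadditive valuations. {\em ESA}, 2020.

\bibitem[BCCT08]{BCCT08}
J. Bennett, A. Carbery, M. Christ and T. Tao. The Brascamp--Lieb inequalities: finiteness, structure and extremals. {\em Geometric and Functional Analysis}, 17, 2008.

\bibitem[BDO12]{BDO12}
A. Badanidiyuru, S. Dobzinski and S. Oren. Optimization with demand oracles. {\em EC}, 2012. arXiv:1107.2869.

\bibitem[BFHLZ25]{BFHLZ25}
X. Bei, Y. Feng, Y. Hu, S. Li and R. Zhang. Nash social welfare with submodular valuations: approximation algorithms and integrality gaps. arXiv:2504.09669, 2025.

\bibitem[CFHLZ26]{CFHLZ26}
Y. Chen, Y. Feng, W. Hu, S. Li and R. Zhang. Santa Claus and weighted Nash social welfare with subadditive valuations. arXiv:2611.05229, 2026.

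\bibitem[DLRV24]{DLRV24}
S. Dobzinski, W. Li, A. Rubinstein and J. Vondr\'ak. A constant factor approximation for Nash social welfare with subadditive valuations. {\em STOC}, 2024. arXiv:2309.04656.

\bibitem[Fei09]{Feige09}
U. Feige. On maximizing welfare when utility functions are subadditive. {\em SIAM Journal on Computing}, 39(1), 2009.

\bibitem[Fei25]{Feige25}
U. Feige. From multi-allocations to allocations, with subadditive valuations. arXiv preprint, June 2025.

\bibitem[FHLZ25]{FHLZ25}
Y. Feng, Y. Hu, S. Li and R. Zhang. Constant approximation for weighted Nash social welfare with submodular valuations. {\em STOC}, 2025.

\bibitem[FL24]{FL24}
Y. Feng and S. Li. A note on approximating weighted Nash social welfare with additive valuations. {\em ICALP}, 2024. arXiv:2404.15607.

\bibitem[FS97]{FS97}
Y. Freund and R. E. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. {\em Journal of Computer and System Sciences}, 55(1), 1997.

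\bibitem[GHV21]{GHV21}
J. Garg, E. Husi\'c and L. A. V\'egh. Approximating Nash social welfare under Rado valuations. {\em STOC}, 2021.

\bibitem[LV21]{LV21}
W. Li and J. Vondr\'ak. A constant-factor approximation algorithm for Nash social welfare with submodular valuations. {\em FOCS}, 2021. arXiv:2103.10536.

\bibitem[Mur00]{Murota00}
K. Murota. {\em Matrices and Matroids for Systems Analysis}. Springer, 2000.

\bibitem[NS05]{NS05}
N. Nisan and I. Segal. Exponential communication inefficiency of demand queries. {\em TARK}, 2005.

\end{thebibliography}

\end{document}
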